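\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cptwo}{\overline{\mathbb{CP}}{}^2}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Span}{\operatorname{span}}

\title{Instanton L-space knots and their cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Sivek's theorem that a nontrivial instanton L-space knot $K$ is fibered and strongly quasipositive, with L-space slopes exactly the rationals $r\geq 2g(K)-1$. The proof needs neither a decomposition of cobordism maps nor contact invariants. We show instead that the odd part of the framed instanton homology of $0$-surgery on $K$ is a cyclic module over the operator associated to a Seifert surface, and that large cables of a fibered knot with overtwisted contact structure have slice genus less than their Seifert genus.
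\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem about Dehn surgery is to decide when $\pi_1(S^3_r(K))$ has an irreducible representation in $SU(2)$. Kronheimer and Mrowka \cite{km-su2} showed that it does whenever $K$ is nontrivial and $|r|\leq 2$. For larger slopes, the main tool is the framed instanton homology $I^\#$ of \cite{km-yaft,scaduto}. Under a nondegeneracy hypothesis, a surgery with no such representation has the smallest possible $I^\#$ \cite{bs-stein}. This leads to the following notion.

\begin{definition}
An \emph{instanton L-space} is a rational homology sphere $Y$ with $\dim I^\#(Y)=|H_1(Y;\Z)|$. An \emph{instanton L-space knot} is a knot in $S^3$ on which some positive rational surgery gives an instanton L-space.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of Baldwin and Sivek's paper \cite{bs-lspace}.

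\begin{theorem}[{\cite[Theorem~1.15]{bs-lspace}}]\label{thm:main}
Let $K\subset S^3$ be a nontrivial instanton L-space knot. Then
\begin{itemize}
\item $K$ is fibered and strongly quasipositive, and
\item for $r\in\Q$, the manifold $S^3_r(K)$ is an instanton L-space iff $r\geq 2g(K)-1$.
\end{itemize}
\end{theorem}

The original proof obtains fiberedness from a $\mathrm{Spin}^c$-like decomposition of cobordism maps, which rests on a structure theorem for Donaldson series of cobordisms, and from a fibration criterion for closed $3$-manifolds. It obtains strong quasipositivity from a variant of the instanton contact class and the Giroux correspondence. The lower bound on slopes is an argument of Lidman, Pinz\'on-Caicedo, and Scaduto \cite{lpcs} with contact classes of Stein fillings. Baldwin and Sivek also gave a short Heegaard Floer version \cite{bs-hf}, in which the analogues of these tools were already available. Li and Ye \cite{li-ye} later determined the instanton knot homology of such knots, and noted that their methods give alternative proofs of Baldwin and Sivek's results. That route goes through graded bypass triangles and a large surgery formula. We use none of this machinery.

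\subsection{Zero-surgeries and cables}

Two statements take its place. For the first, equip $S^3_0(K)$ with its nontrivial bundle $w$. Let $\mu$ be the operator on $I^\#(S^3_0(K),w)$ associated to a capped-off Seifert surface, and let $y$ be the image of a generator of $I^\#(S^3)$ under the trace of the surgery. Define
\[ P_h(t)=\prod_{|j|<h}(t-2j), \qquad h\geq 1. \]
This polynomial is monic of degree $2h-1$ and has simple roots.

\begin{theorem}\label{thm:cyclic}
Let $K$ be a nontrivial instanton L-space knot. Then
\[ I^\#_\odd(S^3_0(K),w)=\C[\mu]\cdot y. \]
If $K$ bounds a smooth surface of genus $h\geq1$ in $B^4$, then $P_h(\mu)y=0$.
\end{theorem}

The second statement involves no Floer homology. We write $K_{p,q}$ for the cable which runs $p$ times meridionally and $q$ times longitudinally, and $g_4$ for the smooth slice genus.

\begin{theorem}\label{thm:overtwisted}
Let $K\subset S^3$ be a fibered knot whose open book supports an overtwisted contact structure. Then for all sufficiently large coprime $p$ and $q$,
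\[ g_4(K_{p,q})< q\,g(K)+\tfrac12(p-1)(q-1). \]
\end{theorem}

The right side is the Seifert genus of the cable.

\subsection{On the proof of Theorem~\ref{thm:main}}

As in \cite{bs-lspace}, we study the kernel of the composite
\[ V_n:I^\#(S^3_0(K))\to I^\#(S^3_1(K))\to\dots\to I^\#(S^3_n(K)) \]
of maps from surgery triangles, using the fact that the trace of $0$-surgery followed by $V_n$ is an $n$-fold blow-up of the trace of $n$-surgery. Baldwin and Sivek work with the eigencomponents of $y$, which is why they need their decomposition. We work with $y,\mu y,\mu^2y,\dots$ instead. The leading term of the blow-up formula then shows that $\ker V_n$ is spanned by the first $n$ of these vectors. Together with Mu\~noz's relations \cite{munoz-ring}, this proves Theorem~\ref{thm:cyclic}.

We apply Theorem~\ref{thm:cyclic} to cables of $K$. Those with $p/q$ large are again instanton L-space knots, a fact also exploited in \cite{bs-lspace}. The $0$-surgery on a cable is a closure of the sutured complement of a Seifert surface for $K$. Fiberedness of $K$ therefore follows directly from Kronheimer and Mrowka's detection theorem, and we learn at the same time that these cables have $g_4=g$. Theorem~\ref{thm:overtwisted} then gives strong quasipositivity.

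Theorem~\ref{thm:overtwisted} comes from a braiding theorem of Hayden \cite{hayden}, and from an extension to cables of Lyon's and Rudolph's embeddings of surfaces in the fibers of torus links \cite{lyon,rudolph-char}. Untwisted unknots on pages were previously used to detect overtwistedness by Yamamoto \cite{yamamoto}. Hedden and Raoux \cite{hedden-raoux} proposed that tightness should be detected by slice genus bounds.

For the lower bound on slopes, we follow Rudolph \cite{rudolph-slice} in comparing a strongly quasipositive knot with a torus knot. A small L-space slope would produce a nonzero cobordism map which violates the adjunction inequality. Composites through $S^3$ like the one we use appear in \cite{kmos}, and the slope at which the trace maps begin to vanish is studied as a concordance invariant in \cite{bs-concordance}.

\subsection{Organization}

In \S\ref{sec:background} we state the results we need from instanton theory, all of which predate \cite{bs-lspace}. Theorem~\ref{thm:cyclic} is proved in \S\ref{sec:cyclic}. We deduce fiberedness in \S\ref{sec:fibered} and strong quasipositivity in \S\ref{sec:sqp}, and we determine the L-space slopes in \S\ref{sec:slopes}.

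\section{Background}\label{sec:background}

\subsection{Conventions}

We work with smooth, compact, oriented manifolds and with complex coefficients. Cobordism maps are taken up to sign. A \emph{bundle} is a $U(2)$ bundle, considered up to tensoring with line bundles. We denote both a bundle and its first Chern class mod $2$ by $w$, and on a $3$-manifold we describe $w$ by a dual multicurve. A bundle is \emph{odd} on a surface $S$ if $w\cdot S$ is odd. Eigenspaces are always generalized eigenspaces.

\subsection{Instanton Floer homology}

The pair $(Y,w)$ is \emph{admissible} if $w$ is odd on some surface in the closed $3$-manifold $Y$. Its Floer homology $I_*(Y)_w$ has a relative $\Z/8\Z$-grading and an absolute $\Z/2\Z$-grading. It carries commuting operators $\mu(R)$, for $R\in H_2(Y)$, and $\mu(\pt)$, of degrees $-2$ and $-4$.

For a connected surface $R$ of genus $h\geq1$, let $I_*(Y|R)_w$ be the $(2h-2,2)$-eigenspace of $(\mu(R),\mu(\pt))$. If $R$ is a torus then $\mu(R)$ is nilpotent. If $\gamma=S^1\times\{\pt\}$ then
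\begin{equation}\label{eq:product}
I_*(S^1\times R|R)_\gamma\cong\C.
\end{equation}
See \cite[\S7]{km-excision} for these facts.

\begin{theorem}[{Excision, \cite[Theorem~7.7]{km-excision}}]\label{thm:excision}
For $i=1,2$, let $R_i\subset Y_i$ be connected surfaces of the same positive genus, each meeting the multicurve $w_i$ once. Form $(Y,w)$ by cutting along $R_1$ and $R_2$ and gluing the two pieces to each other. Then the excision cobordism induces an isomorphism
\[ I_*(Y_1|R_1)_{w_1}\otimes I_*(Y_2|R_2)_{w_2}\to I_*(Y|R_1)_w. \]
\end{theorem}

Like any cobordism map, this one is homogeneous mod $2$ and intertwines the operators of classes which are homologous in the cobordism.

Let $\Sigma$ be a minimal genus Seifert surface for a nontrivial knot $K$, and let $M_\Sigma$ be the knot exterior cut open along $\Sigma$. Choose a connected surface $T$ of positive genus with one boundary circle, and glue $T\times I$ to the sutured annulus of $M_\Sigma$ along $\partial T\times I$. Identify the two boundary components of the result so that some arc $\{t\}\times I$ closes up to a circle $w$. This produces a closed manifold $Y$ containing a surface $R$, and $(Y,R,w)$ is called a \emph{closure} of $M_\Sigma$.

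\begin{theorem}[{\cite[\S7]{km-excision}, \cite[Proposition~4.1]{km-alexander}}]\label{thm:km}
For any closure of $M_\Sigma$ we have $\dim I_*(Y|R)_w\geq1$, with equality iff $K$ is fibered.
\end{theorem}

In the notation of those papers, this group is $\mathit{SHI}(M_\Sigma)\cong\mathit{KHI}(K,g(K))$.

\begin{theorem}[{\cite[Corollary~1.2]{lim}}]\label{thm:lim}
Let $\hat\Sigma\subset S^3_0(K)$ be a capped-off Seifert surface, and let $w$ be odd on $\hat\Sigma$. Up to sign, the Euler characteristic of the $(2j,2)$-eigenspace of $(\mu(\hat\Sigma),\mu(\pt))$ on $I_*(S^3_0(K))_w$ is the coefficient of $t^j$ in
\[ \frac{\Delta_K(t)-1}{t-2+t^{-1}}, \]
where $\Delta_K$ is the symmetrized Alexander polynomial with $\Delta_K(1)=1$.
\end{theorem}

\subsection{Framed instanton homology}

For any pair $(Y,w)$, give $Y\#T^3$ the bundle obtained by adding a circle factor of $T^3$ to $w$. On the Floer homology of this admissible pair we have $\mu(\pt)^2=4$ \cite[Theorem~9]{froyshov}. The framed group $I^\#(Y,w)$ is the kernel of $\mu(\pt)-2$. We omit $w$ when it is trivial. For $R\subset Y$ of genus $h\geq 1$, we write $I^\#(Y,w|R)$ for the $(2h-2)$-eigenspace of $\mu(R)$.

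Scaduto \cite{scaduto} showed that $\chi(I^\#(Y))=|H_1(Y;\Z)|$ for a rational homology sphere $Y$. Such a $Y$ is thus an instanton L-space iff $I^\#_\odd(Y)=0$. This holds for lens spaces, and it is independent of the orientation of $Y$. We fix a generator $\one$ of $I^\#(S^3)=I^\#_\even(S^3)\cong\C$. Scaduto's version of Fukaya's connected sum theorem gives the following.

\begin{theorem}[{\cite[Theorem~1.3]{scaduto}}]\label{thm:sum}
If $(Y,w)$ is admissible, then $I^\#_\odd(Y,w)$ and $I^\#_\even(Y,w)$ each have the same dimension as the kernel of $\mu(\pt)-2$ on $I_*(Y)_w$.
\end{theorem}

We also use the following consequence of the surgery triangle.

\begin{theorem}[{\cite[Theorem~4.20]{bs-stein}}]\label{thm:interval}
If $K$ is a nontrivial instanton L-space knot, then there is an integer $N(K)\geq1$ such that a positive rational $r$ is an instanton L-space slope iff $r\geq N(K)$.
\end{theorem}

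\subsection{Cobordism maps}

Let $\bA(X)$ be the free graded-commutative algebra on the point class $x$, on $H_1(X;\C)$, and on $H_2(X;\C)$. A cobordism $X:Y_0\to Y_1$ equipped with a bundle induces maps
\[ D_X(z):I^\#(Y_0,w_0)\to I^\#(Y_1,w_1),\qquad z\in\bA(X), \]
and we set $I^\#(X)=D_X(1)$. They are defined by summing $X$ with $T^3\times I$ along an arc, and they multiply under composition. Inserting a class from an end of $X$ has the same effect as applying its $\mu$ operator. In particular, $D_X(xz)=2D_X(z)$. By \cite[Proposition~7.1]{scaduto}, the mod $2$ degree of $I^\#(X)$ is
\begin{equation}\label{eq:degree}
-\tfrac32\big(\chi(X)+\sigma(X)\big)+\tfrac12\big(b_1(Y_1)-b_1(Y_0)\big).
\end{equation}

We need only the first two terms of the blow-up formula; see \cite[\S2]{fs-blowup}. If the bundle on $\tilde X=X\#\cptwo$ is odd on the exceptional sphere $e$, then
\begin{equation}\label{eq:blowup}
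D_{\tilde X}(z)=0,\qquad D_{\tilde X}(ez)=\pm D_X(z)\qquad\text{for } z\in\bA(X).
\end{equation}
The standard proof applies to cobordisms, as follows. Stretch the neck of the connected sum. The connections on the $X$ side are irreducible, because the ends are admissible. The odd moduli spaces on $\cptwo$ have formal dimension $8k-1$, and the lowest one is a single reducible with stabilizer $S^1$. Gluing in this reducible raises the dimension by $2$, and gluing in anything else raises it by at least $10$. So the moduli spaces cut down by $z$ are empty in the first case. In the second case they consist of one sphere $SO(3)/S^1$ for each point counted by $D_X(z)$, and $\mu(e)$ evaluates to $\pm1$ on this sphere.

Finally, let $S$ be a closed, connected surface of genus $h\geq1$. The group $I_*(S^1\times S)_\gamma$ is a module over $\bA(S)$. It has an $\bA(S)$-linear involution $\iota$ of degree $4$, which exchanges the relative invariants of $D^2\times S$ for the bundles $w$ and $w+\mathrm{PD}[S]$. For $\epsilon=\pm1$, define elements of $\bA(S)$ by
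\begin{equation}\label{eq:recursion}
f_0=1,\qquad f_1=S,\qquad f_{r+1}=Sf_r-r^2\big(x-2(-1)^r\epsilon\big)f_{r-1}.
\end{equation}

\begin{theorem}[Mu\~noz]\label{thm:munoz}
The $\epsilon$-eigenspace of $\iota$ is annihilated by two elements of $\bA(S)$ which are congruent to $f_h$ and $f_{h+1}$ modulo the ideal generated by $H_1(S)$.
\end{theorem}

For $\epsilon=1$ this is \cite[Theorem~16]{munoz-ring}, in the form used in the proof of Proposition~20 there, with $\alpha=2S$ and $\beta=-4x$. The case $\epsilon=-1$ follows as in \cite[\S7]{km-excision}: multiplying degree $d$ by $i^{\lfloor d/2\rfloor}$ exchanges the two eigenspaces, and turns $(S,x)$ into $(\pm iS,-x)$.

\subsection{The surgery exact triangle}\label{ssec:triangle}

Fix a knot $K\subset S^3$ with Seifert surface $\Sigma$. For $n\geq0$ there are $2$-handle cobordisms
\[ S^3\xrightarrow{\ X_n\ }S^3_n(K)\xrightarrow{\ W_{n+1}\ }S^3_{n+1}(K)\xrightarrow{\ U_{n+1}\ }S^3. \]
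Here $X_n$ is the trace of the surgery, the handle of $W_{n+1}$ is attached along a $(-1)$-framed meridian, and $U_{n+1}$ undoes the surgery.

The core of $X_n$ and the cocore of $U_{n+1}$ are disks bounded by $K$. Capping them with $\Sigma$ gives surfaces $\Sigma_n\subset X_n$ and $\Sigma'_{n+1}\subset U_{n+1}$, of self-intersections $n$ and $-(n+1)$. In $U_{n+1}\cup X_n$ the two disks form a sphere $e'$ with
\begin{equation}\label{eq:eprime}
[e']=[\Sigma_n]-[\Sigma'_{n+1}].
\end{equation}
A handleslide shows that
\begin{equation}\label{eq:slide}
X_n\cup W_{n+1}\cong X_{n+1}\#\cptwo,\qquad [\Sigma_n]=[\Sigma_{n+1}]-[e].
\end{equation}
By \eqref{eq:degree}, the map $I^\#(X_n)$ is odd and the map $I^\#(W_{n+1})$ is even, for all $n\geq0$.

\begin{theorem}[{Floer \cite{floer}; see \cite[\S\S2, 3, 7.5]{scaduto}}]\label{thm:triangle}
Given any bundle on $X_n$, there are bundles on $W_{n+1}$ and $U_{n+1}$, matching along the boundaries and odd on $e$ and $e'$, for which the maps $I^\#(X_n)$, $I^\#(W_{n+1})$, $I^\#(U_{n+1})$ form an exact triangle.
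\end{theorem}

To match this with \cite{scaduto}, note that a bundle on $X_n$ is determined up to isomorphism by the parity of $w\cdot\Sigma_n$. Scaduto constructs a triangle for each multicurve in the complement of $K$, and the empty curve and a meridian give the two parities. We transport the appropriate triangle by a bundle isomorphism.

\section{The framed instanton homology of zero-surgery}\label{sec:cyclic}

In this section we prove Theorem~\ref{thm:cyclic}, and deduce that $N(K)\leq 2g(K)-1$.

\subsection{Relations from embedded surfaces}

We begin with three lemmas about a cobordism $X$ equipped with a bundle $w$. The first adapts an argument from \cite{munoz-basic}, but it needs only ordinary Floer homology.

\begin{lemma}\label{lem:relation}
Suppose that $b_1(X)=0$, and that $S\subset X$ is a closed, connected surface of genus $h\geq1$ with $S\cdot S=0$ and $w\cdot S$ odd. Then $D_X(S^kP_h(S))=0$ for all $k\geq0$.
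\end{lemma}

\begin{proof}
Let $D^\epsilon=D_{X,w}+\epsilon D_{X,w+\mathrm{PD}[S]}$ for $\epsilon=\pm1$, viewed as a linear map on $\bA(S)$. It suffices to prove the claim for each $D^\epsilon$.

Cut $X$ along the boundary of a neighborhood $D^2\times S$, and let $v$ be the relative invariant of this neighborhood. Then $D^\epsilon(z)$ depends linearly on $z(v+\epsilon\iota v)$, so $D^\epsilon$ kills the annihilator of the $\epsilon$-eigenspace of $\iota$. It also kills the ideal generated by $x-2$ and $H_1(S)$, since $b_1(X)=0$. By Theorem~\ref{thm:munoz}, it therefore kills the ideal of $\C[S]$ generated by $f_h$ and $f_{h+1}$ after setting $x=2$.

When $x=2$, the recursion \eqref{eq:recursion} reads $f_{r+1}=Sf_r$ if $(-1)^r=\epsilon$, and $f_{r+1}=Sf_r-4r^2f_{r-1}$ otherwise. Let $Q_r$ be the product of the factors $S-2j$ with $|j|<r$ and $(-1)^j=-\epsilon$. By induction on $r\geq1$, we have $f_r=Q_r$ if $(-1)^r=\epsilon$, and $f_r=SQ_r$ otherwise. Hence either $Q_h=f_h$ or $4h^2Q_h=Sf_h-f_{h+1}$. In both cases $Q_h$ lies in our ideal, and $Q_h$ divides $P_h(S)$.
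\end{proof}

\begin{lemma}\label{lem:leading}
Let $\tilde X=X\#n\cptwo$, with a bundle which is odd on each exceptional sphere $e_i$. Let $S\in H_2(X)$ and $\tilde S=S-e_1-\dots-e_n$. Then for every monic polynomial $f$ of degree $n$,
\[ D_{\tilde X}(f(\tilde S))=\pm n!\,I^\#(X). \]
\end{lemma}

\begin{proof}
Expand $f(\tilde S)$ into monomials in $S,e_1,\dots,e_n$. By \eqref{eq:blowup}, a monomial which omits some $e_i$ contributes zero. The only remaining term is $(-1)^nn!\,e_1\cdots e_n$, and we apply \eqref{eq:blowup} to it $n$ times.
\end{proof}

These combine to give the case of the adjunction inequality that we need.

\begin{lemma}\label{lem:adjunction}
Suppose that $b_1(X)=0$, and that $S\subset X$ is a closed, connected surface of genus $h\geq1$ with $S\cdot S\geq2h-1$ and $w\cdot S+S\cdot S$ odd. Then $I^\#(X)=0$.
\end{lemma}

\begin{proof}
Blow up $n=S\cdot S$ points of $S$, using odd bundles. The proper transform $\tilde S$ satisfies the hypotheses of Lemma~\ref{lem:relation}. Apply that lemma and Lemma~\ref{lem:leading} to the polynomial $t^{n-2h+1}P_h(t)$.
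\end{proof}

\subsection{The kernel of $V_n$}\label{ssec:kernel}

Let $K\subset S^3$ be any knot. We choose bundles inductively, starting with one on $X_0$ which is odd on $\Sigma_0$. Given the bundle on $X_n$, Theorem~\ref{thm:triangle} extends it over $W_{n+1}$, and then \eqref{eq:slide} determines a bundle on $X_{n+1}$. Since the bundle is odd on $e$, we have
\begin{equation}\label{eq:parity}
w\cdot\Sigma_n\equiv n+1\pmod 2
\end{equation}
for all $n$. For odd $n$, the bundle on $S^3_n(K)$ is necessarily trivial. With these bundles, define
\[ y=I^\#(X_0)(\one),\qquad \mu=\mu(\hat\Sigma),\qquad V_n=I^\#(W_n)\circ\dots\circ I^\#(W_1), \]
where $V_0$ is the identity. Since $\hat\Sigma$ is homologous to $\Sigma_0$ in $X_0$, we have $\mu^ky=D_{X_0}(\Sigma_0^k)(\one)$.

\begin{proposition}\label{prop:kernel}
For all $n\geq0$, we have $V_n(\mu^ny)=\pm n!\,I^\#(X_n)(\one)$ and
\[ \ker V_n=\Span(y,\mu y,\dots,\mu^{n-1}y). \]
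\end{proposition}

\begin{proof}
Repeated use of \eqref{eq:slide} identifies $X_0\cup W_1\cup\dots\cup W_n$ with $X_n\#n\cptwo$. The bundle is odd on each $e_i$, and $[\Sigma_0]=[\Sigma_n]-\sum[e_i]$. The first claim is thus Lemma~\ref{lem:leading} with $f(t)=t^n$.

By exactness, the kernel of $I^\#(W_{n+1})$ is spanned by $I^\#(X_n)(\one)$, and hence by $V_n(\mu^ny)$. It follows that
\[ \ker V_{n+1}=\ker V_n+\C\cdot\mu^ny, \]
which gives the second claim by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
By Theorem~\ref{thm:interval}, there is an odd $n>0$ with $I^\#_\odd(S^3_n(K))=0$. The map $V_n$ is even, so Proposition~\ref{prop:kernel} gives
\[ I^\#_\odd(S^3_0(K),w)\subset\ker V_n\subset\C[\mu]\cdot y. \]
These are equalities, because $y$ has odd grading and $\mu$ has even degree.

A genus $h$ surface in $B^4$ bounded by $K$, together with the core of the handle, gives a closed genus $h$ surface in $X_0$ homologous to $\Sigma_0$. Lemma~\ref{lem:relation} for this surface says that $P_h(\mu)y=0$.
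\end{proof}

\begin{corollary}\label{cor:upper}
If $K$ is a nontrivial instanton L-space knot of genus $g$, then $N(K)\leq2g-1$.
\end{corollary}

\begin{proof}
For $n\geq2g-1$, Lemma~\ref{lem:adjunction} and \eqref{eq:parity} show that $I^\#(X_n)=0$, so the even map $I^\#(W_{n+1})$ is injective. Therefore $I^\#_\odd(S^3_{2g-1}(K))$ injects into $I^\#_\odd(S^3_n(K))$ for every odd $n\geq 2g-1$, and the latter vanishes when $n$ is large.
\end{proof}

\section{Instanton L-space knots are fibered}\label{sec:fibered}

In this section we apply Theorem~\ref{thm:cyclic} to cables. We first relate the framed and unframed top eigenspaces. The following lemma is also proved in \cite[\S4]{bs-lspace}. Our proof uses excisions of the kind in \cite[\S7.4]{km-excision}.

\begin{lemma}\label{lem:framed}
Let $R\subset Y$ be a connected surface of positive genus which meets $w$ once. Then $\dim I^\#_\odd(Y,w|R)=\dim I_*(Y|R)_w$.
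\end{lemma}

\begin{proof}
Choose curves $c,d\subset R$ which meet once, and set
\[ B=I_*(S^1\times R|R)_{\gamma+d},\qquad C=I^\#(S^1\times R,\gamma+d|R). \]
Recall that bundles depend only on mod $2$ classes. Excision along $R$ identifies $B\otimes B$ with the group \eqref{eq:product}, so $B\cong\C$. Two more excisions along $R$ give a homogeneous isomorphism
\[ I_*(Y|R)_w\otimes B\otimes C\cong I^\#(Y,w|R). \]
It thus suffices to show that $C$ has dimension one in each parity.

Choose curves $c_0,d_0\subset T^2$ which meet once. Excise along the tori $S^1\times c_0\subset(S^1\times T^2)\#T^3$ and $S^1\times c\subset S^1\times R$, using the bundles $d_0$ on $S^1\times T^2$ and $\gamma+d$ on $S^1\times R$. The result is $(S^1\times R)\#T^3$, with the bundle which defines $C$. In the excision cobordism, the incoming class $[T^2]+[R]$ is homologous to the outgoing class $[R]$. Since $\mu(T^2)$ is nilpotent, we obtain a homogeneous isomorphism
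\[ I^\#(S^1\times T^2,d_0)\otimes B\cong C. \]
The first factor has dimension one in each parity, by Theorem~\ref{thm:sum} and the genus one case of \eqref{eq:product}.
\end{proof}

\subsection{Seifert surfaces for cables}\label{ssec:cables}

Let $K$ be a knot with a minimal genus Seifert surface $\Sigma$, of genus $g$. Take coordinates $(z,r,\theta)$ on a tubular neighborhood $\{r\leq3\}$ of $K$, where $z$ runs along $K$ and the curves of constant $(r,\theta)$ are longitudes. For $p,q\geq1$, the standard surface $F_{p,q}$ is the union of
\begin{itemize}
\item $p$ meridian disks $D_i=\{z=z_i,\ r\leq1\}$;
\item $q$ parallel copies $\Sigma^j$ of $\Sigma$, with boundaries $\{r=2,\ \theta=\theta_j\}$; and
\item $pq$ quarter-twisted bands $b_{ij}$, where $b_{ij}$ follows the segment $\{z=z_i,\ \theta=\theta_j,\ 1\leq r\leq2\}$ while its normal turns from $\partial_z$ to $\partial_\theta$.
\end{itemize}
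Its boundary is isotopic to the oriented smoothing of $p$ meridians and $q$ longitudes. For coprime $p$ and $q$, it is thus a Seifert surface for $K_{p,q}$. Its Euler characteristic is $p+q(1-2g)-pq$, so its genus is
\[ G=qg+\tfrac12(p-1)(q-1). \]
The part of $F_{p,q}$ in $\{r\leq3\}$ is a fiber of the usual fibration of the cable space over the circle; see \cite{eisenbud-neumann}.

\begin{lemma}\label{lem:closure}
Suppose that $K$ is nontrivial, and that $p\geq1$ and $q\geq2$ are coprime. Let $\hat F\subset S^3_0(K_{p,q})$ be the capped-off surface $F_{p,q}$, and let $w$ be the core of the surgery. Then $(S^3_0(K_{p,q}),\hat F,w)$ is a closure of $M_\Sigma$.
\end{lemma}

\begin{proof}
After $0$-surgery on the cable, the region $\{r\leq3\}$ fibers over the circle, with $w$ as a section. The fiber $T_0$ is connected and has $q$ boundary circles. Cutting along $\hat F$ turns this region into $T_0\times I$. It turns the exterior of $K$ into one copy of $M_\Sigma$ and $q-1$ copies of $\Sigma\times I$. The manifold cut open along $\hat F$ is therefore $M_\Sigma\cup(T\times I)$, where $T$ is $T_0$ with $q-1$ of its boundary circles capped off by copies of $\Sigma$. This $T$ is connected, with one boundary circle and with genus at least $(q-1)g\geq1$.
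\end{proof}

\subsection{Fiberedness and the slice genus of cables}

\begin{theorem}\label{thm:fibered}
Let $K$ be a nontrivial instanton L-space knot. Then $K$ is fibered. Moreover, if $p$ and $q\geq2$ are coprime and $p/q\geq N(K)$, then $g_4(K_{p,q})=G$.
\end{theorem}

\begin{proof}
Fix such $p$ and $q$, and let $J=K_{p,q}$. By \cite[Corollary~7.3]{gordon},
\[ S^3_{pq+1}(J)\cong S^3_{(pq+1)/q^2}(K). \]
The slope on the right exceeds $N(K)$, so $J$ is a nontrivial instanton L-space knot. Theorem~\ref{thm:cyclic} says that $I^\#_\odd(S^3_0(J),w)$ is a cyclic $\C[\mu]$-module annihilated by a polynomial with simple roots. Each eigenspace of $\mu$ on it therefore has dimension at most one. Theorem~\ref{thm:km} and Lemmas~\ref{lem:closure} and \ref{lem:framed} now give
\[ 1\leq\dim I_*(S^3_0(J)|\hat F)_w=\dim I^\#_\odd(S^3_0(J),w|\hat F)\leq1. \]
Equality holds, so $K$ is fibered by Theorem~\ref{thm:km}.

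We have also shown that $2G-2$ is an eigenvalue of $\mu$ on $\C[\mu]\cdot y$. Note that $G\geq2$. If $g_4(J)<G$, then $J$ bounds a surface of genus $G-1\geq1$ in $B^4$, and so $P_{G-1}(\mu)y=0$. This is impossible, since $2G-2$ is not a root of $P_{G-1}$.
\end{proof}

\section{Instanton L-space knots are strongly quasipositive}\label{sec:sqp}

In this section we prove Theorem~\ref{thm:overtwisted} and deduce the following.

\begin{theorem}\label{thm:sqp}
Every nontrivial instanton L-space knot is strongly quasipositive.
\end{theorem}

Let $K\subset S^3$ be a fibered knot, possibly trivial, and let $\xi_K$ be the contact structure supported by its open book. A \emph{Bennequin surface} for this open book consists of meridian disks of the binding, joined by half-twisted bands. The core of each band is an arc in a page, joining two different disks, and different bands use different pages. A band is tangent to its page at one point of its core, and it is \emph{positive} if their orientations agree there. By definition, a knot is \emph{strongly quasipositive} if it bounds a Bennequin surface with only positive bands for the open book whose binding is the unknot.

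We need two results from contact topology.

\begin{theorem}[{\cite[Proposition~2.1]{hedden}, \cite[Corollary~1.12]{bev}}]\label{thm:hedden}
If $\xi_K$ is tight, then $K$ is strongly quasipositive.
\end{theorem}

\begin{theorem}[{\cite[Proposition~3.3]{hayden}}]\label{thm:hayden}
The ribbon of any Legendrian graph in $(S^3,\xi_K)$ is isotopic to a Bennequin surface with only positive bands for the open book of $K$.
\end{theorem}

We use the second only for a Legendrian knot, whose ribbon is the annulus given by its contact framing. When $K$ is the unknot, the next lemma is due to Rudolph \cite{rudolph-char}, following Lyon \cite{lyon}.

\begin{lemma}\label{lem:embed}
Let $A$ be a Bennequin surface for the open book of $K$ with $a$ disks and $b$ bands, all positive. If $p\geq a$ and $q\geq b$, then $A$ is isotopic to a subsurface of $F_{p,q}$, and the induced map $H_1(A)\to H_1(F_{p,q})$ is injective.
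\end{lemma}

\begin{proof}
Build $F_{p,q}$ so that the $D_i$ include the disks of $A$, and so that the $\Sigma^j$ include the pages containing the cores of its bands. Consider the band whose core lies in the $j$th page and joins $D_i$ to $D_{i'}$. As we move along the core from either end, the normal of the band makes a quarter turn to reach the positive normal of the page. We can perform these two quarter turns inside $\{1\leq r\leq2\}$ and flatten the rest of the band into the page. The band then becomes the union of $b_{ij}$, a strip in $\Sigma^j$, and $b_{i'j}$. Doing this for every band places $A$ inside $F_{p,q}$.

Now collapse each $D_i$ and each $\Sigma^j$ to a point, and each $b_{ij}$ to an edge. This maps $F_{p,q}$ to a complete bipartite graph. Since each $\Sigma^j$ contains at most one strip, it maps $A$ to a subgraph by a homotopy equivalence. The inclusion of a subgraph is injective on $H_1$.
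\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overtwisted}]
Let $A$ be the ribbon of the Legendrian boundary of an overtwisted disk. It is an unknotted, untwisted annulus, so $\partial A$ is a two-component unlink. By Theorem~\ref{thm:hayden} and Lemma~\ref{lem:embed}, for all large coprime $p$ and $q$ we can isotope $A$ into the interior of $F_{p,q}$, with its core nonzero in homology. The core is nonseparating, because $\partial F_{p,q}$ is connected. Remove $A$ from $F_{p,q}$, and cap off $\partial A$ by two disjoint disks in $B^4$. The result is a connected surface of genus $G-1$ in $B^4$ with boundary $K_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqp}]
By Theorem~\ref{thm:fibered}, such a knot $K$ is fibered, and $g_4(K_{p,q})=G$ for arbitrarily large coprime $p$ and $q$. Hence $\xi_K$ is tight by Theorem~\ref{thm:overtwisted}, and Theorem~\ref{thm:hedden} applies.
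\end{proof}

\section{Instanton L-space slopes}\label{sec:slopes}

It remains to show that no slope below $2g(K)-1$ is an instanton L-space slope. We begin with torus knots.

\begin{lemma}\label{lem:torus}
Let $T=T_{p,q}$ be a positive torus knot of genus $G\geq1$. Then $I^\#(X_{2G-2}(T))\neq0$ for the bundle of \S\ref{ssec:kernel}.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Z_{\geq0}$ be the semigroup generated by $0$, $p$, and $q$. The standard formula $t^G\Delta_T(t)=(1-t)\sum_{s\in\Gamma}t^s$ gives
\[ \frac{\Delta_T(t)-1}{t-2+t^{-1}}=\frac{t^{1-G}}{1-t}\Big(\sum_{s\in\Gamma}t^s-\sum_{s\geq G}t^s\Big). \]
For $0\leq k<G$, the coefficient of $t^{1-G+k}$ counts the elements $s\leq k$ of $\Gamma$, so it is positive. By symmetry, the coefficient of $t^j$ is nonzero whenever $|j|<G$. Theorem~\ref{thm:lim} then provides $2G-1$ nonzero eigenspaces in $I_*(S^3_0(T))_w$, and each contains a nonzero vector killed by $\mu(\pt)-2$.

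The knot $T$ has a positive lens space surgery \cite{moser}, so Theorems~\ref{thm:cyclic} and \ref{thm:sum} give
\[ \dim\C[\mu]\cdot y=\dim I^\#_\odd(S^3_0(T),w)\geq2G-1. \]
The vectors $y,\mu y,\dots,\mu^{2G-2}y$ are therefore linearly independent. By Proposition~\ref{prop:kernel}, the element $V_{2G-2}(\mu^{2G-2}y)$ is nonzero, and it is a multiple of $I^\#(X_{2G-2}(T))(\one)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $K$ is a nontrivial instanton L-space knot of genus $g$, then $N(K)\geq2g-1$.
\end{proposition}

\begin{proof}
Suppose not. Then $g\geq2$, and the slopes $2g-2$ and $2g-1$ both give instanton L-spaces. Apply Theorem~\ref{thm:triangle} with $n=2g-2$ and the trivial bundle on $X_n(K)$. The bundles on all three $3$-manifolds are trivial, so $I^\#(W_{2g-1})$ maps a space of dimension $2g-2$ to one of dimension $2g-1$. By exactness, the map
\[ I^\#(U_{2g-1}(K)):I^\#(S^3_{2g-1}(K))\to I^\#(S^3)\cong\C \]
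is surjective. Since the bundle is even on $\Sigma_{2g-2}$ and odd on $e'$, equation \eqref{eq:eprime} shows that it is odd on $\Sigma'_{2g-1}$.

By Theorem~\ref{thm:sqp} and Lemma~\ref{lem:embed}, some Seifert surface $A$ for $K$ lies in the interior of the surface $F_{p,q}$ for the unknot. We may take the boundary of $F_{p,q}$ to be a positive torus knot $T$ of genus $G>g$. The complement of $A$ in $F_{p,q}$ is connected, because $\partial A$ is. It gives a cobordism from $K$ to $T$ in $S^3\times I$ of genus $G-g(A)\leq G-g$. After adding handles, we may assume that its genus is $h=G-g\geq1$.

Consider the composite cobordism
\[ Z=U_{2g-1}(K)\cup_{S^3}X_{2G-2}(T), \]
which has $b_1(Z)=0$. The first piece induces a surjection onto $I^\#(S^3)$, and the second induces a nonzero map by Lemma~\ref{lem:torus}. Hence $I^\#(Z)\neq0$.

On the other hand, we can cap off the cobordism from $K$ to $T$ with the cocore of the first handle and the core of the second. This gives a closed surface $S\subset Z$ of genus $h$, with
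\[ [S]=[\Sigma_{2G-2}(T)]-[\Sigma'_{2g-1}(K)],\qquad S\cdot S=(2G-2)-(2g-1)=2h-1. \]
The bundle is odd on $\Sigma_{2G-2}(T)$ by \eqref{eq:parity}, and it is odd on $\Sigma'_{2g-1}(K)$, so $w\cdot S+S\cdot S$ is odd. Lemma~\ref{lem:adjunction} now says that $I^\#(Z)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The knot $K$ is fibered by Theorem~\ref{thm:fibered} and strongly quasipositive by Theorem~\ref{thm:sqp}. Corollary~\ref{cor:upper} and Proposition~\ref{prop:lower} show that $N(K)=2g(K)-1$, which settles all slopes $r>0$. The slope $r=0$ does not give a rational homology sphere.

Finally, suppose that some $r<0$ is an instanton L-space slope. Then the reversed mirror $-\overline K$ is also an instanton L-space knot, so it is strongly quasipositive. The slice knot $K\#{-\overline K}$ is then nontrivial and strongly quasipositive. This contradicts Rudolph's theorem \cite{rudolph-slice} that strongly quasipositive knots satisfy $g_4=g$.
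\end{proof}

\end{document}
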